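\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\f}[1]{\mathbf{#1}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\wick}[1]{{:}#1{:}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\tr}{Tr}
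\DeclareMathOperator{\per}{per}

\title{A short proof of the $\phi^4_2$ limit of the interacting Bose gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fr\"ohlich, Knowles, Schlein, and Sohinger showed that a dense two-dimensional Bose gas with short-range interaction converges to the complex $\phi^4_2$ theory: the relative partition function converges, and the Wick-ordered reduced density matrices converge uniformly. We give a short, self-contained proof of this theorem. It combines (a) a pointwise estimate that freezes the Brownian bridges in the Feynman--Kac formula, (b) the description of free bosons as a Poisson process whose intensity is the squared modulus of a Gaussian field, and (c) Nelson's estimate with a dyadic decomposition. It needs no auxiliary field, no entropy inequality, and no Gaussian integration by parts. As a byproduct, we extend the uniform convergence to interaction ranges $\epsilon\geq\nu^{1/2-b}$, where $\nu$ is the semiclassical parameter and $b>0$ is arbitrary.
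\end{abstract}

\section{Introduction}

\subsection{Overview}
The complex Euclidean $\phi^4_2$ theory on the two-dimensional torus $\Lambda$ is the probability measure with formal density proportional to
\[
\exp\biggl(-\int_\Lambda\bar\phi\,(\kappa-\Delta/2)\phi-\frac12\int_\Lambda\wick{\abs{\phi}^4}\biggr).
\]
The colons stand for the subtraction of infinite counterterms, after which the interaction is no longer bounded from below. That the measure nevertheless exists is a theorem of Nelson \cite{Nelson}; see also \cite{Simon}.

Fr\"ohlich, Knowles, Schlein, and Sohinger \cite{FKSS} derived this measure from the thermal state of a Bose gas with two small parameters. The first, $\nu$, is semiclassical: each low mode holds of order $\nu^{-1}$ particles. The second, $\epsilon$, is the range of the interaction. Their theorem, stated as Theorem \ref{thm:main} below, gives convergence of the partition function and \emph{uniform} convergence of all Wick-ordered reduced density matrices. The purpose of this paper is to prove it in a few pages.

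\subsection{Previous work}
The derivation of nonlinear Gibbs measures from Bose gases was begun by Lewin, Nam, and Rougerie \cite{LNR15}. For fixed $\epsilon$ in two and three dimensions, it was carried out in \cite{LNR21} by a variational method and in \cite{FKSS22} by a functional integral over an auxiliary field. The proof in \cite{FKSS} makes the latter method quantitative, and then controls the limit $\epsilon\to0$ of the correlation functions by repeated Gaussian integration by parts. Caraci, Knowles, Ranallo, and Torres Giesteira \cite{CKRT} extended the theorem to trapped gases, under the same condition on $\epsilon$.

Variational proofs allow $\epsilon$ to be a power of $\nu$, but give weaker forms of convergence. Nam, Zhu, and Zhu \cite{NZZ}, who also reach $\phi^4_3$, test the density matrices against finitely many Fourier modes. Jougla and Rougerie \cite{JR} give a streamlined proof for the free energy. Nam, Yang, and Zhu \cite{NYZ} obtain Hilbert--Schmidt convergence for general polynomial interactions. The work closest to ours is that of Liang \cite{Liang}. Using upper symbols and relative entropy, he gives a simple proof of convergence of the free energy, and of the density matrices in Hilbert--Schmidt norm, for $\epsilon=\nu^\eta$ with any $0<\eta<1/2$ and pointwise nonnegative potentials. To our knowledge, uniform convergence has been proved only in \cite{FKSS,CKRT}.

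\subsection{The idea of the proof}
In two dimensions, a field with an ultraviolet cutoff has only logarithmically large moments. An error that is a power of the cutoff therefore remains small when multiplied by any product of fields, and no cancellation inside that product has to be exhibited. We use this observation twice.

First, the quantum gas has a built-in cutoff, at the length $\sqrt\nu$. Hence we may compare its \emph{unrenormalized} density matrices with a classical theory having the same cutoff, and Wick-order afterwards. In the Feynman--Kac formula each particle moves by about $\sqrt\nu\ll\epsilon$, so we freeze it at its starting point. The frozen particles form a Poisson process with intensity $\abs{\phi_\nu}^2/\nu$ for a smooth Gaussian field $\phi_\nu$, and a variance estimate replaces this process by its intensity. Second, on the classical side, the same observation applied to each dyadic frequency scale turns $L^2$-estimates on the Gibbs weight into uniform estimates on the correlation functions.

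Several ingredients are borrowed. The passage through a nonlocal field theory, the completion of the square in the interaction, the use of the continuity of Brownian paths, and the uniform version of Nelson's argument all appear in \cite{FKSS}. The path representation of density matrices is due to Ginibre \cite{Ginibre}. The Poisson description of free bosons goes back to Macchi \cite{Macchi}; see also \cite{EK}. It is the position-space form of the representation of the free state as a mixture of coherent states, that is, by an upper symbol, which is the point of view taken in \cite{Liang}. What we add is the pointwise comparison of Lemma \ref{lem:freeze}, whose error is again the kernel of a free gas, and the two uses of the observation above. The proof relies only on the textbook facts listed in Appendix \ref{app}.

\section{Setup and results}

The model is that of \cite{FKSS}. Let $\Lambda=\R^2/\Z^2$, and let $\abs x$ be the distance from $x\in\Lambda$ to $0$. Fix $\kappa>0$. The operator $h=\kappa-\Delta/2$ has eigenfunctions $u_k(x)=\ee^{2\pi\mathrm ik\cdot x}$ and eigenvalues $\lambda_k=\kappa+2\pi^2\abs k^2$, for $k\in\Z^2$. Its Green function is $G=\sum_k\lambda_k^{-1}u_k$.

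\subsection{Classical field theory}
Let $(X_k)_{k\in\Z^2}$ be independent standard complex Gaussians, with law $\P$. The free field is $\phi=\sum_k\lambda_k^{-1/2}X_ku_k$. For any field $\varphi$, we write $\varphi^N$ for its projection onto the modes $\abs k\leq N$. Set
\[
V=\lim_{N\to\infty}\frac12\int\dd x\,\wick{\abs{\phi^N(x)}^4}\,,\qquad\zeta=\E[\ee^{-V}]\,,
\]
where the limit is in $L^2(\P)$. Its existence and the finiteness of $\zeta$ are reproved in Section \ref{sec:field}; the expansion \eqref{chaos} also shows that smooth cutoffs give the same $V$. For $p\geq0$ and $\f x,\tilde{\f x}\in\Lambda^p$ define
\[
M(\varphi)\equiv M_{\f x,\tilde{\f x}}(\varphi)=\prod_{i=1}^p\varphi(x_i)\bar\varphi(\tilde x_i)\,,\qquad
\wh\gamma_p(\f x,\tilde{\f x})=\frac1\zeta\,\E\bigl[\wick{M_{\f x,\tilde{\f x}}(\phi)}\,\ee^{-V}\bigr]\,.
\]
A priori, the Wick-ordered correlation function $\wh\gamma_p$ is a distribution, whose partial Fourier sums are obtained by replacing $M(\phi)$ with $M(\phi^N)$. We shall see that it is a continuous function.

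\subsection{Quantum many-body system}
Let $v\in C_c^\infty(\R^2)$ be real and even, with $\wh v\geq0$ and $\wh v(0)=\int v=1$. No sign condition is imposed on $v$ itself. Define
\begin{equation}\label{veps}
v^\epsilon(x)=\sum_{n\in\Z^2}\epsilon^{-2}\,v\Bigl(\frac{x-n}\epsilon\Bigr)=\sum_kw_ku_k(x)\,,\qquad w_k=\wh v(\epsilon k)\,,
\end{equation}
and the renormalization constants
\begin{gather*}
\varrho=\sum_k\frac\nu{\ee^{\nu\lambda_k}-1}\,,\qquad\tau=\int v^\epsilon G\,,\qquad E=\frac12\int v^\epsilon G^2\,,\\
\alpha=\varrho+\tau\,,\qquad\theta=\tfrac12\varrho^2+\tau\varrho-E\,.
\end{gather*}
The Hamiltonian $H$ acts on the $n$-particle sector of the bosonic Fock space over $L^2(\Lambda)$ as
\begin{equation}\label{Hn}
H_n=\nu\sum_{i=1}^nh_i+\frac{\nu^2}2\sum_{i,j=1}^nv^\epsilon(z_i-z_j)-\nu\alpha n+\theta\,.
\end{equation}
The free Hamiltonian $H^{(0)}$ is given by the first sum alone. Let $Z=\tr\ee^{-H}$, $Z^{(0)}=\tr\ee^{-H^{(0)}}=\prod_k(1-\ee^{-\nu\lambda_k})^{-1}$, and $\mathcal Z=Z/Z^{(0)}$. The reduced density matrices are
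\[
\Gamma_p(\f x,\tilde{\f x})=\frac1Z\tr\bigl(a^*(\tilde x_1)\cdots a^*(\tilde x_p)\,a(x_1)\cdots a(x_p)\,\ee^{-H}\bigr)\,,\qquad\Gamma_0=1\,,
\]
and $\Gamma_p^{(0)}$ is defined in the same way from $H^{(0)}$. Regard $H_n$ as an operator on all of $L^2(\Lambda^n)$, and write $\f x\f y$ for the concatenation of $\f x$ and $\f y$. Writing out the partial trace and the symmetrization gives
\begin{equation}\label{rdm}
Z\,\Gamma_p(\f x,\tilde{\f x})=\sum_{n\geq0}\frac1{n!}\int_{\Lambda^n}\dd\f y\sum_{\pi\in S_{p+n}}\ee^{-H_{p+n}}\bigl(\f x\f y,\pi(\tilde{\f x}\f y)\bigr)\,.
\end{equation}
The Wick-ordered density matrix is $\wh\Gamma_p=\sum_{k=0}^p\binom pk^2(-1)^{p-k}P_p(\Gamma_k\otimes\Gamma^{(0)}_{p-k})P_p$, where $P_p$ projects onto symmetric functions. Its kernel is
\begin{equation}\label{Gammahat}
\wh\Gamma_p(\f x,\tilde{\f x})=\sum_{I,J}(-1)^{p-\abs I}\,\Gamma_{\abs I}(\f x_I,\tilde{\f x}_J)\,\Gamma^{(0)}_{p-\abs I}(\f x_{I^c},\tilde{\f x}_{J^c})\,,
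\end{equation}
where the sum is over $I,J\subset\{1,\dots,p\}$ with $\abs I=\abs J$.

\subsection{Results}
We write $\norm\cdot_C$ for the supremum norm on $\Lambda^p\times\Lambda^p$.

\begin{theorem}[Fr\"ohlich, Knowles, Schlein, Sohinger \cite{FKSS}]\label{thm:main}
Let $\epsilon,\nu\to0$ in such a way that, for some $c_0>0$,
\begin{equation}\label{range}
\epsilon\geq\exp\bigl(-(\log\nu^{-1})^{1/2-c_0}\bigr)\,.
\end{equation}
Then $\mathcal Z\to\zeta$, and for every $p$ the functions $\wh\Gamma_p$ and $\wh\gamma_p$ are continuous and $\norm{\nu^p\wh\Gamma_p-\wh\gamma_p}_C\to0$.
\end{theorem}

Sharpening two estimates in the proof gives the following extension. It is proved in Section \ref{sec:poly}, which is not needed for Theorem \ref{thm:main}.

\begin{theorem}\label{thm:poly}
Theorem \ref{thm:main} remains true if \eqref{range} is replaced by
\begin{equation}\label{range2}
\epsilon\geq\nu^{1/2-b}\qquad\text{for some }0<b<1/2\,.
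\end{equation}
\end{theorem}

\begin{remark}
The exponent $1/2$ corresponds to the thermal wavelength and, up to a logarithm, to the distance between particles. The range \eqref{range2} was first reached by Liang \cite{Liang}. Theorem \ref{thm:poly} adds uniform convergence and allows $v$ to change sign. Unlike \cite{Liang}, our argument is specific to two dimensions.
\end{remark}

\section{Structure of the proof}\label{sec:structure}

Throughout, $\nu$ and $\epsilon$ are small and $L=\log\nu^{-1}$. Since \eqref{range} implies \eqref{range2} with $b=1/4$, we may always assume \eqref{range2}. Constants $c,C>0$ depend only on $\kappa,v,p,c_0,b$. We write $\norm\cdot_r$ for the norm of $L^r(\P)$.

We first introduce the field with the built-in cutoff,
\[
\phi_\nu=\sum_k\sqrt{s_k}\,X_ku_k\,,\qquad s_k=\frac\nu{\ee^{\nu\lambda_k}-1}\,.
\]
For $t>0$ we have $\ee^t-1\geq t\ee^{t/2}$ and $t^{-1}-(\ee^t-1)^{-1}\leq1$. Hence
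\begin{equation}\label{sk}
s_k\leq\lambda_k^{-1}\ee^{-\nu\lambda_k/2}\,,\qquad0\leq\lambda_k^{-1}-s_k\leq\nu\,.
\end{equation}
So $\phi_\nu$ is smooth and $\E\abs{\phi_\nu(x)}^2=\varrho\leq CL$. By H\"older's inequality,
\begin{equation}\label{Mbound}
\norm{M(\phi_\nu)}_2\leq CL^p\,.
\end{equation}

Next, we write the interaction as a square. The coefficients in \eqref{veps} satisfy
\begin{equation}\label{wk}
0\leq w_k=w_{-k}\leq C\,,\qquad w_0=1\,,\qquad\lim_{\epsilon\to0}w_k=1\,,\qquad\sum_kw_k=v^\epsilon(0)\leq C\epsilon^{-2}\,.
\end{equation}
Thus
\[
\norm\rho_v^2=\iint v^\epsilon(x-y)\,\rho(\dd x)\,\rho(\dd y)=\sum_kw_k\abs{\wh\rho(k)}^2
\]
defines a Hilbert seminorm on finite signed measures on $\Lambda$. We identify a function with the measure of which it is the density, and set $T=\tau^2/2+E$ and
\begin{equation}\label{W}
W(\rho)=\frac12\norm{\rho-\alpha}_v^2-T=\frac12\norm{\rho-\varrho}_v^2-\tau\bigl(\rho(\Lambda)-\varrho\bigr)-E\,.
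\end{equation}
Then \eqref{Hn} reads
\begin{equation}\label{HW}
H_n=\nu\sum_ih_i+W(\rho_{\f z})\,,\qquad\rho_{\f z}=\nu\sum_i\delta_{z_i}\,.
\end{equation}
Since $\abs{G(x)}\leq C(1+\abs{\log\abs x})$, and $v^\epsilon$ is $O(\epsilon^{-2})$ and supported in $\abs x\leq C\epsilon$, we have
\begin{equation}\label{T}
\abs\tau\leq C\log\epsilon^{-1}\,,\qquad\abs T\leq C(\log\epsilon^{-1})^2\,.
\end{equation}

The proof has two steps, which meet at the classical interaction
\[
W_\nu=W(\abs{\phi_\nu}^2)\,.
\]
Note that the first step involves no Wick ordering.

\begin{proposition}\label{prop:step1}
Assume \eqref{range}. For every $p\geq0$, the kernel $\Gamma_p$ is continuous and
\[
\bigl\lVert\nu^p\mathcal Z\,\Gamma_p-\E[M(\phi_\nu)\,\ee^{-W_\nu}]\bigr\rVert_C\leq C\nu^{1/4}\,.
\]
Moreover, $\nu^p\Gamma_p^{(0)}=\E[M(\phi_\nu)]$.
\end{proposition}

\begin{proposition}\label{prop:step2}
For every $p\geq0$, the distribution $\wh\gamma_p$ is a continuous function. As $\epsilon,\nu\to0$ under \eqref{range2},
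\[
\bigl\lVert\E[\wick{M(\phi_\nu)}\,\ee^{-W_\nu}]-\zeta\wh\gamma_p\bigr\rVert_C\to0\,.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The case $p=0$ of the two propositions gives $\mathcal Z\to\zeta>0$. By the definition of Wick ordering and Wick's rule,
\[
\wick{M_{\f x,\tilde{\f x}}(\phi_\nu)}=\sum_{I,J}(-1)^{p-\abs I}\,M_{\f x_I,\tilde{\f x}_J}(\phi_\nu)\;\E\bigl[M_{\f x_{I^c},\tilde{\f x}_{J^c}}(\phi_\nu)\bigr]\,.
\]
Multiply by $\ee^{-W_\nu}$, take the expectation, and compare with \eqref{Gammahat} term by term. Proposition \ref{prop:step1} and \eqref{Mbound} give
\[
\bigl\lVert\nu^p\mathcal Z\,\wh\Gamma_p-\E[\wick{M(\phi_\nu)}\,\ee^{-W_\nu}]\bigr\rVert_C\leq C\nu^{1/4}L^p\to0\,.
\]
Now apply Proposition \ref{prop:step2} and divide by $\mathcal Z$.
\end{proof}

\section{Proof of Proposition \ref{prop:step2}}\label{sec:field}

\subsection{Expansion in Wick monomials}
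Let $\xi_k=\sqrt{s_k}X_k$. We insert $\abs{\phi_\nu}^2-\varrho=\wick{\abs{\phi_\nu}^2}$ into \eqref{W} and expand the product of the two Wick squares. Since $\tau=\sum_lw_l\lambda_l^{-1}$ and $E=\frac12\sum_{k,l}w_l\lambda_k^{-1}\lambda_{k+l}^{-1}$, we obtain
\begin{equation}\label{chaos}
W_\nu=\frac12\sum_{k_1+k_2=k_3+k_4}w_{k_1-k_3}\,\wick{\xi_{k_1}\xi_{k_2}\bar\xi_{k_3}\bar\xi_{k_4}}+\sum_kq_k\,\wick{\abs{\xi_k}^2}+q_*\,,
\end{equation}
where
\[
q_k=\sum_lw_l\,(s_{k+l}-\lambda_l^{-1})\,,\qquad q_*=\frac12\sum_{k,l}w_l\,(s_ks_{k+l}-\lambda_k^{-1}\lambda_{k+l}^{-1})\,.
\]
The interaction $V$ is given by the same series with $s_k=\lambda_k^{-1}$, $w_k=1$, and $q_k=q_*=0$.

\begin{lemma}\label{lem:q}
We have $\abs{q_k}\leq C\log(2+\abs k)$ and $\abs{q_*}\leq C\nu^b$. For each $k$, $q_k\to0$ as $\epsilon,\nu\to0$.
\end{lemma}

\begin{proof}
By \eqref{sk} and \eqref{wk},
\[
q_k=\sum_lw_l\,(\lambda_{k+l}^{-1}-\lambda_l^{-1})+O(\nu\epsilon^{-2})\,,
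\]
and $\nu\epsilon^{-2}\leq\nu^{2b}$. We have $\sum_l\abs{\lambda_{k+l}^{-1}-\lambda_l^{-1}}\leq C\log(2+\abs k)$: the terms with $\abs l\leq2\abs k$ contribute at most $2\sum_{\abs l\leq3\abs k}\lambda_l^{-1}$, and the others are $O(\abs k\abs l^{-3})$. This proves the bound on $q_k$. By dominated convergence, $q_k\to\sum_l(\lambda_{k+l}^{-1}-\lambda_l^{-1})$. This sum vanishes, because its part with $\abs l\leq R$ telescopes to $O(\abs kR)$ terms of size $O(R^{-2})$.

Finally, $0\leq\lambda_k^{-1}-s_k\leq\min(\nu,\lambda_k^{-1})\leq\nu^{1-b}\lambda_k^{-b}$. By H\"older's inequality, $\sum_k\lambda_k^{-b}\lambda_{k\pm l}^{-1}\leq\sum_k\lambda_k^{-1-b}\leq C$. Hence $\abs{q_*}\leq C\nu^{1-b}\epsilon^{-2}\leq C\nu^b$.
\end{proof}

In the rest of this section, $(U,\varphi)$ stands for either $(W_\nu,\phi_\nu)$ or $(V,\phi)$. For $N\geq2$, let $\mathcal F_N$ be the $\sigma$-algebra generated by $(X_k)_{\abs k\leq N}$. By independence, a Wick monomial containing a mode $\abs k>N$ has conditional expectation zero given $\mathcal F_N$. Therefore $U^N=\E[U\mid\mathcal F_N]$ is obtained from \eqref{chaos} by keeping only the monomials all of whose modes satisfy $\abs k\leq N$.

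\begin{lemma}\label{lem:U}
The following hold.
\begin{enumerate}[label=(\roman*)]
\item $\norm U_2\leq C$ and $\norm{U-U^N}_2\leq CN^{-1/2}$.
\item $\norm{W_\nu-V}_2\to0$ as $\epsilon,\nu\to0$.
\item $U^N\geq-C(\log N)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Wick monomials in \eqref{chaos} are orthogonal, apart from the symmetries $k_1\leftrightarrow k_2$ and $k_3\leftrightarrow k_4$. Using $s_k\leq\lambda_k^{-1}$ and Lemma \ref{lem:q}, we get
\[
\norm{U-U^N}_2^2\leq C\sum_{\substack{k_1+k_2=k_3+k_4\\\abs{k_1}>N}}\frac1{\lambda_{k_1}\lambda_{k_2}\lambda_{k_3}\lambda_{k_4}}+C\sum_{\abs k>N}\frac{\log^2(2+\abs k)}{\lambda_k^2}\,.
\]
By Young's convolution inequality, the first sum is at most $\norm{\lambda^{-1}\f1_{\abs k>N}}_{\ell^2}\norm{\lambda^{-1}}_{\ell^{6/5}}^3\leq C/N$. The second is also at most $C/N$. Without the restriction to high modes, both sums are finite. This proves (i), and shows that the series defining $V$ converges.

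Regard \eqref{chaos} as a series of Wick monomials in the $X_k$. Each coefficient of $W_\nu$ converges to the corresponding coefficient of $V$. So (ii) follows by dominated convergence, with the majorant just used.

For (iii), let $m=\sum_{\abs k\leq N}\abs{\xi_k}^2=\int\abs{\varphi^N}^2$. Undoing the Wick ordering gives
\begin{align*}
U^N&=\frac12\sum_lw_l\,\bigl\lvert\wh{\abs{\varphi^N}^2}(l)\bigr\rvert^2-\sum_{\abs k,\abs l\leq N}(1+w_{k-l})\,s_l\Bigl(\abs{\xi_k}^2-\frac{s_k}2\Bigr)+\sum_{\abs k\leq N}q_k\bigl(\abs{\xi_k}^2-s_k\bigr)+q_*\\
&\geq\frac12m^2-Cm\log N-C(\log N)^2\,.
\end{align*}
Here we kept only $l=0$ in the first sum, and used $\sum_{\abs l\leq N}s_l\leq C\log N$ and Lemma \ref{lem:q}. Minimizing over $m$ gives (iii).
\end{proof}

\subsection{Convergence of the Gibbs weights}
The next lemma is Nelson's argument.

\begin{lemma}\label{lem:Nelson}
We have $\norm{\ee^{-U}}_4\leq C$ and $\norm{\ee^{-U}-\ee^{-U^N}}_2\leq CN^{-1/2}$. Moreover, $\norm{\ee^{-W_\nu}-\ee^{-V}}_2\to0$ as $\epsilon,\nu\to0$.
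\end{lemma}

\begin{proof}
By Lemma \ref{lem:U} (i), (iii) and the tail bound \eqref{hyper}, for all $N\geq2$,
\[
\P\bigl(U<-C(\log N)^2-1\bigr)\leq\P\bigl(\abs{U-U^N}>1\bigr)\leq C\ee^{-cN^{1/4}}\,.
\]
Thus $\P(U<-t)\leq C\exp(-c\,\ee^{c\sqrt t})$ for $t\geq0$, and $\norm{\ee^{-U}}_4\leq C$. By the conditional Jensen inequality, $\norm{\ee^{-U^N}}_4\leq C$ as well. For $U'=U^N$ or $U'=V$ we deduce, using \eqref{hyper} again,
\[
\norm{\ee^{-U}-\ee^{-U'}}_2\leq\norm{U-U'}_4\,\norm{\ee^{-U}+\ee^{-U'}}_4\leq C\norm{U-U'}_2\,.
\]
The remaining claims follow from Lemma \ref{lem:U} (i), (ii).
\end{proof}

\subsection{Convergence of correlation functions}
Let $N$ be a power of two, and define the trigonometric polynomial
\[
g_U^N(\f x,\tilde{\f x})=\E\bigl[\wick{M_{\f x,\tilde{\f x}}(\varphi^N)}\,\ee^{-U}\bigr]\,.
\]
The increment $Y_N=\wick{M(\varphi^{2N})}-\wick{M(\varphi^N)}$ is a sum of Wick monomials, each containing a mode $\abs k>N$. It is therefore orthogonal to the $\mathcal F_N$-measurable variable $\ee^{-U^N}$. By Wick's rule, $\norm{\wick{M(\varphi^N)}}_2\leq p!\,(\sum_{\abs k\leq N}s_k)^p$, so $\norm{Y_N}_2\leq C(\log N)^p$. Lemma \ref{lem:Nelson} now gives
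\[
\abs{g_U^{2N}-g_U^N}=\bigl\lvert\E\bigl[Y_N\,(\ee^{-U}-\ee^{-U^N})\bigr]\bigr\rvert\leq C(\log N)^pN^{-1/2}\,.
\]
Summing over dyadic scales, we find that $g_U^N$ converges uniformly to a continuous function $g_U$, and that
\begin{equation}\label{dyadic}
\norm{g_U-g_U^N}_C\leq C(\log N)^pN^{-1/2}
\end{equation}
uniformly in $\epsilon$ and $\nu$. The limits are $g_{W_\nu}=\E[\wick{M(\phi_\nu)}\,\ee^{-W_\nu}]$ and $g_V=\zeta\wh\gamma_p$.

For fixed $N$, each of the finitely many coefficients of $g_{W_\nu}^N$ converges to that of $g_V^N$, because $s_k\to\lambda_k^{-1}$ and $\ee^{-W_\nu}\to\ee^{-V}$ in $L^2(\P)$. Together with \eqref{dyadic}, this proves Proposition \ref{prop:step2}.\qed

\section{Proof of Proposition \ref{prop:step1}}\label{sec:quantum}

\subsection{Free bosons as a Poisson process}
The following identity is classical \cite{Macchi,EK}. We include its proof, since we need it off the diagonal. For a function $Q$ on $\Lambda$ and $\f z,\tilde{\f z}\in\Lambda^m$, let $\per_Q(\f z,\tilde{\f z})=\sum_{\pi\in S_m}\prod_iQ(z_i-\tilde z_{\pi(i)})$.

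\begin{lemma}\label{lem:Cox}
Let $Q=\sum_kQ_ku_k$ be smooth, with $0\leq Q_k<1$. Set
\[
Z_Q=\prod_k(1-Q_k)^{-1}\,,\qquad\varphi=\sum_k\Bigl(\frac{\nu Q_k}{1-Q_k}\Bigr)^{1/2}X_ku_k\,.
\]
Given $\varphi$, let $\Pi$ be a Poisson process on $\Lambda$ with intensity $\abs\varphi^2/\nu$. Let $F$ be a measurable function of finite point configurations that grows at most linearly in the number of points. Then
\[
\frac{\nu^p}{Z_Q}\sum_{n\geq0}\frac1{n!}\int_{\Lambda^n}\dd\f y\,F(\f y)\per_Q(\f x\f y,\tilde{\f x}\f y)=\E\bigl[M_{\f x,\tilde{\f x}}(\varphi)\,F(\Pi)\bigr]\,.
\]
\end{lemma}

\begin{proof}
Let $\psi=\sum_k\sqrt{Q_k}X_ku_k$. By Wick's rule, $\per_Q(\f x\f y,\tilde{\f x}\f y)=\E[M(\psi)\prod_j\abs{\psi(y_j)}^2]$. The left-hand side therefore equals
\[
\E\biggl[\frac{\ee^{\int\abs\psi^2}}{Z_Q}\;M(\sqrt\nu\,\psi)\;\ee^{-\int\abs\psi^2}\sum_{n\geq0}\frac1{n!}\int\dd\f y\,F(\f y)\prod_{j=1}^n\abs{\psi(y_j)}^2\biggr]\,.
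\]
The expression following $M(\sqrt\nu\,\psi)$ is the mean of $F$ under the Poisson process with intensity $\abs\psi^2$. The first factor, $\prod_k(1-Q_k)\ee^{Q_k\abs{X_k}^2}$, is a probability density under which the $X_k$ are independent complex Gaussians with variances $(1-Q_k)^{-1}$. Under it, $\sqrt\nu\,\psi$ has the law of $\varphi$. The same computation with absolute values justifies the use of Fubini's theorem.
\end{proof}

We use the lemma for two kernels. The first is the kernel $K=\sum_k\ee^{-\nu\lambda_k}u_k>0$ of $\ee^{-\nu h}$. Here $Z_K=Z^{(0)}$ and $\varphi=\phi_\nu$, and from now on $\Pi$ denotes the associated point process, viewed as a sum of Dirac masses. Taking $F=1$ and recalling \eqref{rdm}, we get $\nu^p\Gamma_p^{(0)}=\E[M(\phi_\nu)]$.

The second kernel will absorb all errors. It is obtained by adding a constant:
\[
\wt K=K+\sigma\,,\qquad\sigma=\tfrac12(1-\ee^{-\kappa\nu})\geq c\nu\,.
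\]
This changes only the zero mode, from $1-2\sigma$ to $1-\sigma$. Hence $Z_{\wt K}=2Z^{(0)}$, and the associated field $\wt\phi$ satisfies $\E\abs{\wt\phi(x)}^2\leq\varrho+\nu/\sigma\leq CL$. Lemma \ref{lem:Cox} and H\"older's inequality give
\begin{equation}\label{errorsum}
\frac{\nu^p}{Z^{(0)}}\sum_{n\geq0}\frac{1+\nu n}{n!}\int\dd\f y\,\per_{\wt K}(\f x\f y,\tilde{\f x}\f y)=2\,\E\Bigl[M(\wt\phi)\Bigl(1+\int\abs{\wt\phi}^2\Bigr)\Bigr]\leq CL^{p+1}\,.
\end{equation}

\subsection{Freezing the paths}
Let $\mathbb W_{z,\tilde z}$ be the law of the Brownian bridge $\omega\colon[0,\nu]\to\Lambda$ from $z$ to $\tilde z$, multiplied by $K(z-\tilde z)$. By \eqref{W}, \eqref{HW}, and the Feynman--Kac formula,
\begin{equation}\label{FK}
\ee^{-H_m}(\f z,\tilde{\f z})=\int\prod_{i=1}^m\mathbb W_{z_i,\tilde z_i}(\dd\omega_i)\;\ee^{T-B^2/2}\,,\qquad B^2=\frac1\nu\int_0^\nu\dd t\,\norm{\rho_t-\alpha}_v^2\,,
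\end{equation}
where $\rho_t=\nu\sum_i\delta_{\omega_i(t)}$. In particular, the series \eqref{rdm} is dominated termwise by $\ee^T$ times the free series. The latter has continuous nonnegative terms and a continuous sum, so it converges uniformly by Dini's theorem. Hence $\Gamma_p$ is continuous.

The displacement $D(\omega)=\sup_t\abs{\omega(t)-\omega(0)}$ satisfies, for all $z,\tilde z\in\Lambda$ and $\ell>0$,
\begin{equation}\label{bridge}
\mathbb W_{z,\tilde z}(D>\ell)\leq C\nu^{-1}\ee^{-c\ell^2/\nu}\,.
\end{equation}
Indeed, if $D>\ell$, then either the first half of the path leaves the ball of radius $\ell/3$ around $z$, or the second half leaves the ball of radius $\ell/3$ around $\tilde z$. The first half has density at most $\sup_x\ee^{\nu\Delta/4}(x,\tilde z)\leq C/\nu$ with respect to Brownian motion started at $z$. The same holds for the reversed second half, with $z$ and $\tilde z$ exchanged. So \eqref{bridge} follows from the reflection principle.

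\begin{lemma}\label{lem:freeze}
Let $\f x\in\Lambda^p$, $\f y\in\Lambda^n$, $\f z=\f x\f y$, and $\tilde{\f z}\in\Lambda^{p+n}$. Then
\[
\Bigl\lvert\ee^{-H_{p+n}}(\f z,\tilde{\f z})-\ee^{-W(\rho_{\f y})}\prod_iK(z_i-\tilde z_i)\Bigr\rvert\leq C\ee^T\epsilon^{-2}\nu^{1/3}(1+\nu n)\prod_i\wt K(z_i-\tilde z_i)\,.
\]
\end{lemma}

\begin{proof}
Let $A=\norm{\rho_{\f y}-\alpha}_v$, so that $\ee^{-W(\rho_{\f y})}=\ee^{T-A^2/2}$. Since $v^\epsilon$ is even and $\abs{\nabla^2v^\epsilon}\leq C\epsilon^{-4}$,
\[
\norm{\delta_x}_v^2=v^\epsilon(0)\leq C\epsilon^{-2}\,,\qquad\norm{\delta_x-\delta_y}_v^2=2\bigl(v^\epsilon(0)-v^\epsilon(x-y)\bigr)\leq C\epsilon^{-4}\abs{x-y}^2\,.
\]
The measure $\rho_{\f y}$ is obtained from $\rho_t$ by returning each particle to its starting point and deleting the first $p$ particles. By the triangle inequality,
\[
\abs{B-A}\leq\sup_t\norm{\rho_t-\rho_{\f y}}_v\leq C\nu\epsilon^{-2}\sum_{i=1}^{p+n}D(\omega_i)+Cp\,\nu\epsilon^{-1}\,.
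\]
The function $t\mapsto\ee^{-t^2/2}$ is $1$-Lipschitz, so $\abs{\ee^{T-B^2/2}-\ee^{T-A^2/2}}\leq\ee^T\abs{B-A}$. It remains to integrate over the paths in \eqref{FK}. As $D\leq1$, the bound \eqref{bridge} with $\ell=\nu^{1/3}$ gives
\[
\int D\,\dd\mathbb W_{z,\tilde z}\leq\nu^{1/3}K(z-\tilde z)+C\nu^{-1}\ee^{-c\nu^{-1/3}}\leq\nu^{1/3}\wt K(z-\tilde z)\,.
\]
Since $K\leq\wt K$, the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:step1}]
Insert Lemma \ref{lem:freeze} into \eqref{rdm}. The weight $\ee^{-W(\rho_{\f y})}$ does not depend on the permutation, so the main term is evaluated by Lemma \ref{lem:Cox}. The error term is bounded by \eqref{errorsum}. Thus
\begin{equation}\label{frozen}
\bigl\lvert\nu^p\mathcal Z\,\Gamma_p-\E[M(\phi_\nu)\,\ee^{-W(\nu\Pi)}]\bigr\rvert\leq C\ee^T\epsilon^{-2}\nu^{1/3}L^{p+1}\,.
\end{equation}
Given $\phi_\nu$, each Fourier coefficient of $\nu\Pi-\abs{\phi_\nu}^2$ has mean zero and variance $\nu\int\abs{\phi_\nu}^2$. Therefore
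\begin{equation}\label{variance}
\E\Bigl[\bigl\lVert\nu\Pi-\abs{\phi_\nu}^2\bigr\rVert_v^2\Bigm|\phi_\nu\Bigr]=\nu\,v^\epsilon(0)\int\abs{\phi_\nu}^2\,.
\end{equation}
The map $\rho\mapsto\ee^{-W(\rho)}$ is $\ee^T$-Lipschitz for $\norm\cdot_v$. So the Cauchy--Schwarz inequality and \eqref{Mbound} give
\begin{equation}\label{depoisson}
\bigl\lvert\E\bigl[M(\phi_\nu)\,(\ee^{-W(\nu\Pi)}-\ee^{-W_\nu})\bigr]\bigr\rvert\leq C\ee^T\epsilon^{-1}\nu^{1/2}L^{p+1/2}\,.
\end{equation}
By \eqref{T} and \eqref{range}, $\ee^T\epsilon^{-2}L^{p+1}\leq\ee^{o(L)}=\nu^{-o(1)}$. Hence \eqref{frozen} and \eqref{depoisson} are both $O(\nu^{1/4})$.
\end{proof}

The proof of Theorem \ref{thm:main} is now complete.

\subsection{Extension to polynomially small ranges}\label{sec:poly}
We now prove Theorem \ref{thm:poly}, assuming only \eqref{range2}. Then $\abs T\leq CL^2$ and $\abs\alpha\leq CL$. It suffices to prove Proposition \ref{prop:step1} with error $C\nu^{b/3}$, since the deduction in Section \ref{sec:structure} works for any positive power of $\nu$. To do so, we replace the absolute errors in \eqref{frozen} and \eqref{depoisson} by relative ones, outside events so unlikely that the factor $\ee^T$ is harmless. We begin with \eqref{depoisson}.

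\begin{lemma}\label{lem:Poisson}
We have $\bigl\lVert\E[\ee^{-W(\nu\Pi)}\mid\phi_\nu]-\ee^{-W_\nu}\bigr\rVert_2\leq C\nu^b$.
\end{lemma}

\begin{proof}
Let $\rho=\abs{\phi_\nu}^2$ and $A=\norm{\rho-\alpha}_v$. The variable $A^2=2(W_\nu+T)$ has degree four, and $\norm{A^2}_2\leq CL^2$ by Lemma \ref{lem:U} (i). So \eqref{hyper} gives $\P(A>L^4)\leq C\ee^{-cL^3}$. Both terms in the statement lie in $[0,\ee^T]$, so this event contributes $O(\nu)$.

Suppose that $A\leq L^4$. Since $w_0=1$, we have $\rho(\Lambda)\leq\alpha+A\leq CL^4$. The function $\Phi=v^\epsilon*(\rho-\alpha)$ satisfies $\abs{\Phi(x)}\leq\norm{\delta_x}_vA\leq C\epsilon^{-1}L^4$, and in particular $\nu\abs\Phi\leq1$. Write
\[
W(\nu\Pi)-W_\nu=\int\Phi\,\dd(\nu\Pi-\rho)+\frac12\norm{\nu\Pi-\rho}_v^2\,.
\]
For a lower bound we use Jensen's inequality and \eqref{variance}. For an upper bound we drop the last term and use \eqref{Laplace}. The result is
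\[
-\frac\nu2\,v^\epsilon(0)\,\rho(\Lambda)\leq\log\E\bigl[\ee^{W_\nu-W(\nu\Pi)}\bigm|\phi_\nu\bigr]\leq\frac1\nu\int(\ee^{-\nu\Phi}-1+\nu\Phi)\,\dd\rho\leq\nu\int\Phi^2\,\dd\rho\,.
\]
Both ends are $O(\nu\epsilon^{-2}L^{12})=O(\nu^b)$. We conclude using $\norm{\ee^{-W_\nu}}_2\leq C$ from Lemma \ref{lem:Nelson}.
\end{proof}

To improve \eqref{frozen}, we use that a potential of positive type controls the number of close pairs. This is the mechanism behind superstability \cite{Ruelle}.

\begin{lemma}\label{lem:move}
If $\f z,\f z'\in\Lambda^m$ and $\abs{z_i-z_i'}\leq\ell\leq\epsilon$ for all $i$, then $\norm{\rho_{\f z'}-\rho_{\f z}}_v\leq C(\ell/\epsilon)\norm{\rho_{\f z}}_v$.
\end{lemma}

\begin{proof}
The $(i,j)$ term of $\norm{\rho_{\f z'}-\rho_{\f z}}_v^2$ is $\nu^2$ times a second difference of $v^\epsilon$. This difference is $O(\ell^2\epsilon^{-4})$, and it vanishes unless $\abs{z_i-z_j}\leq R\epsilon$, where $R$ depends only on $v$.

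Let $f=\abs{\wh\chi}^2$, where $\chi\geq0$ is a smooth even bump function on $\R^2$. Choosing the support of $\chi$ small and its integral large, we ensure that $f\geq1$ on the ball of radius $R$, and that $\wh f=\chi*\chi$ is supported in $\{\wh v\geq1/2\}$. Then $\wh f\leq C\wh v$. With $f^\epsilon$ defined as in \eqref{veps},
\[
\norm{\rho_{\f z'}-\rho_{\f z}}_v^2\leq\frac{C\ell^2}{\epsilon^2}\,\nu^2\sum_{i,j}f^\epsilon(z_i-z_j)=\frac{C\ell^2}{\epsilon^2}\sum_k\wh f(\epsilon k)\abs{\wh\rho_{\f z}(k)}^2\leq\frac{C\ell^2}{\epsilon^2}\norm{\rho_{\f z}}_v^2\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
We use the notation of Lemma \ref{lem:freeze} and its proof. Set $\ell=\sqrt\nu L^2$, so that $\ell/\epsilon\leq\nu^bL^2\leq1$. Abbreviate $K_{(i)}=K(z_i-\tilde z_i)$ and $\wt K_{(i)}=K_{(i)}+\sigma$.

By \eqref{bridge} and the inequality $\sigma\sum_j\prod_{i\neq j}K_{(i)}\leq\prod_i\wt K_{(i)}$, the path configurations with $\max_iD(\omega_i)>\ell$ have total mass at most
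\[
C(\nu\sigma)^{-1}\ee^{-cL^4}\prod_i\wt K_{(i)}\leq\nu\,\ee^{-T}\prod_i\wt K_{(i)}\,.
\]
For the other configurations, Lemma \ref{lem:move} and the bound $\norm{\rho_{\f z}-\rho_{\f y}}_v\leq C\nu/\epsilon\leq C\nu^b$ give
\[
\abs{B-A}\leq C\nu^bL^2(A+L)\,.
\]
If $A\leq L^2$, then $\abs{B^2-A^2}\leq C\nu^bL^6$. If $A>L^2$, then $B\geq A/2$, and both $\ee^{T-A^2/2}$ and $\ee^{T-B^2/2}$ are at most $\ee^{T-L^4/8}\leq\nu$. In either case,
\[
\abs{\ee^{T-B^2/2}-\ee^{T-A^2/2}}\leq\nu^{b/2}\ee^{T-A^2/2}+\nu\,.
\]
Integrating over the paths, we obtain
\[
\Bigl\lvert\ee^{-H_{p+n}}(\f z,\tilde{\f z})-\ee^{-W(\rho_{\f y})}\prod_iK_{(i)}\Bigr\rvert\leq\nu^{b/2}\,\ee^{-W(\rho_{\f y})}\prod_iK_{(i)}+2\nu\prod_i\wt K_{(i)}\,.
\]
Summing as in \eqref{frozen} gives
\[
\abs{\nu^p\mathcal Z\,\Gamma_p-S}\leq\nu^{b/2}S+C\nu L^{p+1}\,,\qquad S=\E[M(\phi_\nu)\,\ee^{-W(\nu\Pi)}]\geq0\,.
\]
By Lemma \ref{lem:Poisson} and \eqref{Mbound}, $S=\E[M(\phi_\nu)\,\ee^{-W_\nu}]+O(\nu^bL^p)$. By Lemma \ref{lem:Nelson}, it follows that $S\leq CL^p$. The total error is therefore $O(\nu^{b/3})$, as required.
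\end{proof}

\appendix
\section{Standard facts}\label{app}

\paragraph{Wick calculus \cite[Chapter 3]{Janson}.}
For centred jointly Gaussian variables $Y_1,\dots,Y_m$, the Wick monomial $\wick{Y_1\cdots Y_m}$ is the sum, over all partial pairings of the indices, of the product of the unpaired variables times a factor $-\E[Y_iY_j]$ for each pair. A product of Wick monomials equals the sum, over all partial pairings with no pair inside one monomial, of the Wick monomial of the unpaired variables times a factor $\E[Y_iY_j]$ for each pair. Its expectation is the contribution of the complete pairings (Wick's rule).

\paragraph{Hypercontractivity \cite[Theorem I.22]{Simon}.}
Let $Y$ be an $L^2(\P)$-limit of polynomials of degree at most four in the $X_k$ and $\bar X_k$. Then, for $r\geq2$ and $t\geq0$,
\begin{equation}\label{hyper}
\norm Y_r\leq(r-1)^2\norm Y_2\,,\qquad\P\bigl(\abs Y>t\norm Y_2\bigr)\leq C\ee^{-c\sqrt t}\,.
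\end{equation}
The second bound follows from the first by Markov's inequality with $r=\sqrt{t/\ee}$, and is trivial if this number is less than $2$.

\paragraph{Feynman--Kac formula \cite{Ginibre}.}
If $F$ is a real continuous function on $\Lambda^m$, then $\exp(-\nu\sum_ih_i-F)$ has the continuous kernel
\[
(\f z,\tilde{\f z})\mapsto\int\prod_i\mathbb W_{z_i,\tilde z_i}(\dd\omega_i)\,\exp\Bigl(-\frac1\nu\int_0^\nu\dd t\,F\bigl(\omega_1(t),\dots,\omega_m(t)\bigr)\Bigr)\,.
\]

\paragraph{Poisson processes \cite[Chapter 3]{Kingman}.}
Let $\Pi$ be a Poisson process with finite intensity measure $\mu$, and let $f$ be bounded and measurable. Then $\int f\,\dd\Pi$ has mean $\int f\,\dd\mu$ and variance $\int\abs f^2\,\dd\mu$. For real $f$,
\begin{equation}\label{Laplace}
\E\bigl[\ee^{-\int f\,\dd\Pi}\bigr]=\exp\int(\ee^{-f}-1)\,\dd\mu\,.
\end{equation}

\end{document}
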